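\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sgn}{sgn}

\title[One collapsing solution forces all codes]{Gap solitons for the repulsive Gross--Pitaevskii equation with periodic potential: one collapsing solution forces all codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study stationary modes of the one-dimensional repulsive Gross--Pitaevskii equation with an arbitrary continuous periodic potential. Alfimov, Kizin and Zezyulin showed how to compute a gap soliton from its symbolic code. Their method rests on four hypotheses about the Poincar\'e map, which were supported numerically. We replace these hypotheses by a condition on a single solution: it collapses at both ends and has exactly $n+1$ zeros, which span less than one period. We prove that every bi-infinite sequence of $2n+1$ symbols is then the code of a bounded solution. In the $n$-th gap every finite nonzero code belongs to a gap soliton, and one bisection converges to such a soliton. For the cosine potential we verify the condition analytically in an explicit region which meets arbitrarily high gaps, and at the two moderate depths used in the earlier computations. Uniqueness of the solution with a given code is not claimed.
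\end{abstract}

\maketitle

\section{Introduction}

An elongated Bose--Einstein condensate with repulsive interactions in an optical lattice is modelled by the Gross--Pitaevskii equation
\[
i\Phi_t=-\Phi_{xx}+U(x)\Phi+|\Phi|^2\Phi .
\]
Throughout, $U$ is real, continuous and $\pi$-periodic. The substitution $\Phi=e^{-i\omega t}\psi(x)$ with real $\psi$ gives
\begin{equation}\label{main}
\psi''=\bigl(q(x)+\psi^2\bigr)\psi,\qquad q=U-\omega .
\end{equation}
A \emph{gap soliton} is a nonzero solution which tends to zero as $x\to\pm\infty$. The behaviour of its tails is governed by
\begin{equation}\label{lin}
y''=q(x)y .
\end{equation}
The standard example is the cosine lattice
\begin{equation}\label{cos}
U(x)=A\cos 2x .
\end{equation}

Alfimov and Avramenko \cite{AA} proposed to label the bounded solutions of (\ref{main}) by bi-infinite sequences of symbols. They considered the set $\Delta_0$ of Cauchy data at $x=0$ whose solutions exist on $[-\pi,\pi]$. For even $U$ they proved that the labelling is one-to-one under three hypotheses: $\Delta_0$ consists of finitely many curvilinear quadrangles (``islands''), the Poincar\'e map sends all admissible strips to admissible strips, and the area of the iterated strips tends to zero. Alfimov, Kizin and Zezyulin \cite{AKZ} added a fourth hypothesis and constructed an algorithm which recovers a gap soliton from its code. For (\ref{cos}) the hypotheses were conjectured on the basis of computations.

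The later versions of the method in \cite{LA} and, for quasiperiodic lattices, in \cite{AFMZ} also use hyperbolicity conditions that are checked numerically. Analytic results on symbolic dynamics are known for piecewise constant or nearly piecewise constant coefficients \cite{AL,DP,ZZ}. Multi-hump modes have also been constructed in the semiclassical limit \cite{FS}, and from widely separated nondegenerate pulses \cite{BR}. This leaves two questions.

\medskip
\textsc{Question 1.} Can the existence of solitons with all codes be proved, for a given lattice, from a finite amount of information?

\textsc{Question 2.} Is there a provably convergent method for computing them which needs no islands, strips or hyperbolicity?
\medskip

We answer both questions affirmatively. It suffices to exhibit \emph{one} solution which collapses at both ends and whose $n+1$ zeros span less than a period. The symbols of any other solution are read off from its ratio to this one. The potential need not be even or deep. We find such a solution for (\ref{cos}) in an explicit region, and at the points $(\omega,A)=(1,-3)$ and $(4,-10)$ at which the first-gap and second-gap solitons of \cite{AKZ} were computed. What we give up, in comparison with \cite{AA,AKZ}, is uniqueness: a code may belong to more than one solution.

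Several ideas come from earlier work. Chaos was deduced from a shooting condition by Hastings and McLeod \cite{HM}. Closest to our argument is that of Ai and Hastings \cite{AH}, who used the translates of one solution as barriers for the equation $\varepsilon^2u''=u^3-\lambda u+\cos t$. Forcing of solutions by their linking with known ones is the theme of \cite{GVV}. Shooting along the unstable manifold of zero is taken from \cite{AKZ}. The symbols defined below, and the fact that $n+1$ zeros force $2n+1$ symbols together with all the corresponding solitons, are new to our knowledge.

Section~\ref{Coding} states the coding theorem. Section~\ref{Structure} establishes the properties of the symbols. Section~\ref{Alg} describes the algorithm and proves its convergence. Section~\ref{Results} treats the cosine potential, and Section~\ref{Disc} is a summary. The estimates for Section~\ref{Results} and a listing of the algorithm are in the appendices.

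\section{Coding by means of one collapsing solution}\label{Coding}

\subsection{Collapsing solutions}

Put $M^2=\max(\omega-U)$. We assume $M>0$, since otherwise no nonzero solution has two zeros. If $\psi(x_0)>M$ and $\psi'(x_0)\ge0$, then $\psi$ is convex and increasing to the right of $x_0$. It \emph{collapses} there, i.e., tends to infinity at a finite point. The same holds after the reflections $\psi\to-\psi$ and $x\to-x$. Hence $|\psi|\le M$ for every bounded solution, and also between any two zeros of an arbitrary solution.

It is convenient to remove the singularities by passing to
\begin{equation}\label{trunc}
\psi''=\bigl(q(x)+g(\psi)\bigr)\psi,\qquad g(s)=\min\{s^2,M^2+1\}.
\end{equation}
The right-hand side is globally Lipschitz in $\psi$, so all solutions exist on $\mathbb R$. A solution which crosses the level $|\psi|=M$ outwards now \emph{escapes} in that direction: it has no further zeros and $|\psi|\to\infty$. Equations (\ref{main}) and (\ref{trunc}) have the same bounded solutions. Their solutions issued from a common zero with a common slope have the same zeros.

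In Sections~\ref{Coding}--\ref{Alg} we work with (\ref{trunc}). The set of solutions carries the topology of the plane of Cauchy data, and $T$ denotes the Poincar\'e map $\psi\mapsto\psi(\cdot+\pi)$.

\subsection{The assumption}

\begin{definition}
Let $n\ge1$. A \emph{reference solution of order $n$} is a solution $\Psi$ of (\ref{main}) which collapses on both sides and has exactly $n+1$ zeros $z_0<\dots<z_n$, where
\[
z_n-z_0<\pi .
\]
\end{definition}

We use the same letter for the corresponding solution of (\ref{trunc}), and choose its sign so that $\Psi>0$ on $(z_0,z_1)$. Then $\Psi$ has the sign $(-1)^n$ on $(z_n,\infty)$. To confirm that $\Psi$ is a reference solution, one only has to follow it on a bounded interval, until $|\Psi|$ exceeds $M$ on both sides.

\subsection{Coding theorem}

\begin{definition}
A point $x$ is a \emph{contact} of a solution $\psi$ if
\[
(\psi(x),\psi'(x))=r\,(\Psi(x),\Psi'(x)),\qquad |r|\ge1 .
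\]
The \emph{sign} of the contact is $\sgn r$. We denote by $\mathcal A$ the open set of solutions which have no contact at $z_0$.
\end{definition}

By uniqueness for the Cauchy problem, $|r|>1$ unless $\psi=\pm\Psi$, and $\pm\Psi\notin\mathcal A$. We shall see that a solution $\psi\in\mathcal A$ has at most $n$ contacts in $[z_0,z_n]$.

For a word $w=s_1s_2\dots$ of signs, let $\sigma(w)$ be $s_1$ times the length of its longest alternating initial segment. For the empty word put $\sigma=0$. For instance, $\sigma({+}{-}{+})=3$ and $\sigma({-}{+}{+})=-2$.

\begin{definition}
For $\psi\in\mathcal A$, let $w$ and $\bar w$ list, from left to right, the signs of its contacts in $(z_0,z_n)$ and in $(z_0,z_n]$ respectively. The \emph{symbol} of $\psi$ is
\[
\Theta(\psi)=\tfrac12\bigl(\sigma(w)+\sigma(\bar w)\bigr).
\]
Put $\Theta_j=\Theta\circ T^j$, which is defined on $\mathcal A_j=T^{-j}\mathcal A$. The \emph{code} of a bounded solution is the sequence $\{\Theta_j(\psi)\}_{j\in\mathbb Z}$.
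\end{definition}

As in \cite{AKZ}, the zero solution has the symbol $0$ and a positive solution has the largest symbol. We call a code \emph{finite} if it has finitely many nonzero entries.

\begin{theorem}\label{thm}
Suppose that (\ref{main}) has a reference solution of order $n$.
\begin{itemize}
\item[(a)] The code is a continuous map from the compact set of all bounded solutions \emph{onto} $\{-n,\dots,n\}^{\mathbb Z}$, and it carries $T$ to the shift. In particular, the topological entropy of $T$ on this set is at least $\log(2n+1)$.
\item[(b)] Let $\omega$ lie in the open $n$-th gap of (\ref{lin}). Then every gap soliton has a finite nonzero code, and every finite nonzero code is the code of a gap soliton.
\item[(c)] In case (b), let the nonzero entries of the code be among $i_1,\dots,i_m$. The bisection of Section~\ref{Alg} converges to a gap soliton with this code. After $k$ steps the error of the profile on $(-\infty,z_0+(m+1)\pi]$ is at most $Ce^{\gamma m}2^{-k}$, where $C$ and $\gamma$ do not depend on the code.
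\end{itemize}
\end{theorem}

Part (a) is proved in Section~\ref{Ordering}, and parts (b) and (c) in Section~\ref{Alg}.

\section{Structure of the symbols}\label{Structure}

\subsection{Contacts}

A \emph{nodal interval} of a solution is a maximal open interval free of its zeros. The nonlinearity enters mainly through the following comparison.

\begin{lemma}\label{ratio}
Let $u\not\equiv0$ and $\psi$ be solutions with $(\psi,\psi')=r(u,u')$ at a point $x_*$, where $r>1$. Let $J$ be a nodal interval of $u$ with $x_*\in\bar J$. Then $\psi/u\ge r$ on $J$. If $|u(x_*)|\le M$, then $W=\psi'u-\psi u'$ has the sign of $x-x_*$ on $\bar J$.
\end{lemma}

\begin{proof}
The ratio $R=\psi/u$ tends to $r$ at $x_*$. Moreover, $W(x_*)=0$ and
\begin{equation}\label{W}
R'=W/u^2,\qquad W'=u^2R\,\bigl(g(\psi)-g(u)\bigr).
\end{equation}
As long as $R>1$ we have $W'\ge0$, so $R$ does not decrease as $x$ moves away from $x_*$. Thus $R\ge r$ throughout $J$. If $|u(x_*)|\le M$, then $W'>0$ at the points of $J$ near $x_*$, which gives the strict sign of $W$.
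\end{proof}

\begin{lemma}\label{contacts}
Let $\psi\ne\pm\Psi$.
\begin{itemize}
\item[(a)] Each interval $[z_{l-1},z_l]$ contains at most one contact. If $\psi$ has no zero in $(z_{l-1},z_l)$, then there is one, and its sign is that of $\psi\Psi$.
\item[(b)] A contact of sign $s$ at $z_n$ implies $(-1)^ns\psi\ge|\Psi|$ on $(z_n,\infty)$. A contact at $z_0$ implies $|\psi|\ge|\Psi|$ on $(-\infty,z_0)$.
\item[(c)] Surround the contacts of $\psi$ in $[z_0,z_n]$ by small open intervals. Every solution close to $\psi$ has exactly one contact in each of them, with the same sign, and no other contacts in $[z_0,z_n]$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (b) and the first claim of (a) follow from Lemma~\ref{ratio} with $u=\pm\Psi$, since $|\Psi|\le M$ on $[z_0,z_n]$.

For the second claim of (a), suppose $R=\psi/\Psi>0$ on $(z_{l-1},z_l)$. The ratio extends continuously to the closed interval, with values in $(0,+\infty]$. At a point $x_*$ of its minimum $r$ the Wronskian $W$ of $\psi$ and $\Psi$ vanishes; if $x_*$ is an endpoint, this is because $\psi(x_*)=0$. If $r<1$, then (\ref{W}) gives $W'<0$ near $x_*$, so $R$ strictly decreases away from $x_*$. This is impossible. Hence $x_*$ is a contact.

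(c) By Lemma~\ref{ratio}, $W$ changes sign at each contact $x_*$. So the Wronskian of a nearby solution $\tilde\psi$ with $\Psi$ vanishes near $x_*$. At such a zero the proportionality factor is close to $r$, and $|r|>1$, so it is a contact of the same sign.

Two such contacts cannot lie in the closure of one nodal interval of $\Psi$, by Lemma~\ref{ratio}. If they lay on opposite sides of a zero $z_l$, then $\tilde\psi/\Psi$ would have the same sign on both sides. This forces $\tilde\psi(z_l)=0$, so the Wronskian vanishes at $z_l$, again contrary to Lemma~\ref{ratio}. Finally, a limit of contacts is a contact, so no others appear.
\end{proof}

By (b), a solution belongs to $\mathcal A_j$ if it does not escape to the left, or if it has a zero to the left of $z_0+j\pi$.

Let $\mathcal E_j^\pm$ be the set of solutions which escape to the right and satisfy $\pm\psi>0$ on $[z_0+j\pi,\infty)$. These sets are open, because escape is detected at a single point where $|\psi|>M$ and $\psi\psi'>0$. Also $\mathcal E_j^\pm\subset\mathcal E_{j+1}^\pm$.

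\begin{lemma}\label{symbol}
The symbol $\Theta$ takes integer and half-integer values in $[-n,n]$. For $\psi\in\mathcal A$ the following hold.
\begin{itemize}
\item[(a)] If $\Theta(\psi)$ is an integer, then $\Theta$ is constant near $\psi$. This is the case whenever $\psi$ has no contact at $z_n$.
\item[(b)] If $\Theta(\psi)=k+\frac12$, then near $\psi$ the symbol takes only the values $k$, $k+\frac12$, $k+1$. Moreover, $\psi\in\mathcal E_1^{\tau}$ with $\tau=(-1)^{n+k}$.
\item[(c)] If $\pm\psi>0$ on $[z_0,z_n]$, then $\Theta(\psi)=\pm n$.
\item[(d)] If $\Theta(\psi)=0$, then $\psi$ has at least $n$ zeros in $(z_0,z_n)$.
\end{itemize}
\end{lemma}

\begin{proof}
The words have at most $n$ letters, by Lemma~\ref{contacts}(a). Either $\bar w=w$, or $\bar w=ws$ for a sign $s$. By Lemma~\ref{contacts}(c), the pair of words of a nearby solution is $(w,w)$, $(w,\bar w)$ or $(\bar w,\bar w)$.

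Appending $s$ changes $\sigma$ only if $ws$ is alternating. In that case $\sigma$ passes from $k$ to $k+1$ with $k\ge0$, or from $k+1$ to $k$ with $k<0$. In both cases $s=(-1)^k$. This gives (a) and the first claim of (b). The second claim follows from Lemma~\ref{contacts}(b), because $z_n<z_0+\pi$.

In case (c), Lemma~\ref{contacts}(a) gives one contact inside each $(z_{l-1},z_l)$, of sign $\pm(-1)^{l-1}$. In case (d) both words are empty, so by the same lemma $\psi$ vanishes in each $(z_{l-1},z_l)$.
\end{proof}

\subsection{Ordering of the codes}\label{Ordering}

Fix symbols $i_1,\dots,i_m\in\{-n,\dots,n\}$ and put $\mathcal B=\mathcal A_1\cap\dots\cap\mathcal A_{m+1}$.

\begin{definition}
A \emph{test of level $j$} is a function $\chi:\mathcal B\to\{-1,0,1\}$ such that the sets $\{\chi=\pm1\}$ are open and contain $\mathcal E_j^\pm\cap\mathcal B$ respectively.
\end{definition}

Given a test $\chi_{m+1}$ of level $m+1$, define for $j=m,\dots,1$
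\begin{equation}\label{chi}
\chi_j(\psi)=\begin{cases}
\sgn\bigl(\Theta_j(\psi)-i_j\bigr),&\Theta_j(\psi)\ne i_j,\\[2pt]
(-1)^{n+i_j}\chi_{j+1}(\psi),&\Theta_j(\psi)=i_j .
\end{cases}
\end{equation}
Thus $\chi_1(\psi)=0$ if and only if $\Theta_j(\psi)=i_j$ for $1\le j\le m$ and $\chi_{m+1}(\psi)=0$. The alternating factor plays the role of the ordering of strips in \cite{AKZ}.

\begin{lemma}\label{test}
Each $\chi_j$ is a test of level $j$.
\end{lemma}

\begin{proof}
We use descending induction. On $\mathcal E_j^+\cap\mathcal B$ we have $\Theta_j=n$, by Lemma~\ref{symbol}(c). So $\chi_j=1$ there if $i_j<n$, and $\chi_j=\chi_{j+1}=1$ if $i_j=n$. The set $\mathcal E_j^-$ is treated in the same way.

Let $\chi_j(\psi)\ne0$. We must show that $\chi_j$ is constant near $\psi$. This follows at once from Lemma~\ref{symbol}(a,b) and the induction hypothesis, unless $\Theta_j(\psi)=i_j+\eta/2$ with $\eta=\pm1$.

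In that case $\chi_j(\psi)=\eta$, and Lemma~\ref{symbol}(b) gives $\psi\in\mathcal E_{j+1}^\tau$ with $\tau=\eta(-1)^{n+i_j}$. Hence $\chi_{j+1}=\tau$ near $\psi$. For a nearby solution, $\Theta_j-i_j$ equals $\eta$, $\eta/2$ or $0$. In all three cases (\ref{chi}) gives $\chi_j=\eta$.
\end{proof}

\begin{corollary}\label{bisect}
Let $\psi_c$, $c_-\le c\le c_+$, be a continuous family in $\mathcal B$ with one end in $\mathcal E_1^+$ and the other in $\mathcal E_1^-$. Then bisection with respect to the sign of $\chi_1(\psi_c)$ stops at, or converges to, a point $c_*$ with $\chi_1(\psi_{c_*})=0$.
\end{corollary}

\begin{proof}
The values at the two ends are $1$ and $-1$. If the bisection does not stop, its limit is a limit point of both disjoint open sets $\{\chi_1=\pm1\}$. So it belongs to neither.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}(a)]
The bounded solutions are those with $|\psi|\le M$, so they form a compact set. By Lemma~\ref{contacts}(b) they have no contacts at $z_0$ or $z_n$. By Lemma~\ref{symbol}(a) their symbols are locally constant integers. Thus the code is well defined and continuous, and it commutes with the shift by construction.

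For surjectivity, take the family
\[
\psi_c(z_n)=0,\qquad \psi_c'(z_n)=c\,\Psi'(z_n),\qquad |c|\le1 .
\]
It lies in $\mathcal B$, since $z_n<z_0+\pi$. Its ends $\pm\Psi$ lie in $\mathcal E_1^+$ and $\mathcal E_1^-$ in some order. Use the test $\chi_{m+1}(\psi)=\sgn\psi(z_0+(m+1)\pi)$. Corollary~\ref{bisect} gives a solution with the symbols $i_1,\dots,i_m$ which vanishes at $z_n$ and at $z_0+(m+1)\pi$. Between these points $|\psi|\le M$.

Apply this, after a translation, to the block $i_{-N},\dots,i_N$ of a given sequence, and let $N\to\infty$. A subsequence of the solutions converges to a bounded solution. Each $\Theta_j$ is constant near the limit, so the limit has the given code. The entropy bound holds because entropy does not increase under a factor map.
\end{proof}

\begin{remark}\label{aper}
Periodicity served only to provide the translates of $\Psi$. Let $U$ be merely bounded and continuous, with $M^2=\sup(\omega-U)$. Suppose that there are solutions $\Psi_j$, $j\in\mathbb Z$, which collapse on both sides and have $n_j+1\ge2$ zeros. Suppose also that the intervals spanned by these zeros are disjoint, ordered by $j$, and tend to $\pm\infty$ as $j\to\pm\infty$. The same proof, with $n_j$ in (\ref{chi}), realizes every sequence with $|i_j|\le n_j$ by a bounded solution. This includes the quasiperiodic lattices of \cite{AFMZ} whenever such $\Psi_j$ exist.
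\end{remark}

\subsection{The stable and unstable manifolds of zero}

From now until the end of Section~\ref{Alg}, $\omega$ lies in the $n$-th gap. By Floquet theory \cite{E}, equation (\ref{lin}) has real solutions with
\[
y_u(x+\pi)=\Lambda y_u(x),\qquad y_s(x+\pi)=\Lambda^{-1}y_s(x),\qquad |\Lambda|>1 .
\]
Each of them has $n$ zeros per period.

The zero solution is thus a saddle of $T$. The solutions decaying at $-\infty$ form its unstable curve $u_c$, $c\in\mathbb R$, normalized by $u_c\sim cy_u$ at $-\infty$. Those decaying at $+\infty$ form its stable curve $v_d$, with $v_d\sim dy_s$ at $+\infty$. Both parametrizations are injective and odd, and
\begin{equation}\label{scal}
Tu_c=u_{\Lambda c},\qquad Tv_d=v_{d/\Lambda}.
\end{equation}
The map $c\mapsto u_c$ is locally Lipschitz with values in $C^1(-\infty,x]$, for each $x$.

We use the following case of \cite[Theorem 1]{P}. \emph{If $q$ is bounded and periodic, $0$ is not in the spectrum of $-d^2/dx^2+q$, and this spectrum has a negative point, then (\ref{main}) has a nonzero solution in $H^1(\mathbb R)$.} So at least one gap soliton exists.

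\begin{lemma}\label{nonzero}
The code of a gap soliton is finite and nonzero.
\end{lemma}

\begin{proof}
We have $T^j\psi\to0$ as $j\to\pm\infty$, and $\Theta=0$ near the zero solution. So the code is finite.

Introduce the Pr\"ufer angle by $\psi=\rho\sin\theta$, $\psi'=\rho\cos\theta$. It satisfies
\[
\theta'=\cos^2\theta-(q+g(\psi))\sin^2\theta .
\]
It crosses multiples of $\pi$ only upwards, and it does not exceed the angle of a solution of (\ref{lin}) with the same initial value.

For (\ref{lin}), let $F(\vartheta)+n\pi$ be the angle at $z_0+\pi$ of the solution with angle $\vartheta$ at $z_0$. The map $F$ is increasing and commutes with translation by $\pi$. Modulo $\pi$ it has two fixed points: the attracting direction $\vartheta_u$ of $y_u$ and the repelling direction $\vartheta_s$ of $y_s$.

The angle of $\Psi$ starts from $0$ at $z_0$ and exceeds $n\pi$ at $z_0+\pi$. Hence $F(0)>0$. The first fixed point above $0$ is therefore the attracting one, and we may take $0<\vartheta_u<\vartheta_s<\pi$. Fix $\vartheta^*\in(\vartheta_u,\vartheta_s)$, so that $F(\vartheta^*)<\vartheta^*$.

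Suppose that a gap soliton has the zero code, and put $\vartheta_j=\theta(z_0+j\pi)-jn\pi$. Then $\vartheta_{j+1}\le F(\vartheta_j)$. By Lemma~\ref{symbol}(d), $\vartheta_j>0$ implies $\vartheta_{j+1}>0$. So once $\vartheta_j$ lies in $(0,\vartheta^*)$, it stays there.

Modulo $\pi$, we have $\vartheta_j\to\vartheta_u$ as $j\to-\infty$. We can thus choose the branch of $\theta$ so that some $\vartheta_j$ lies in $(0,\vartheta^*)$. But modulo $\pi$ we also have $\vartheta_j\to\vartheta_s$ as $j\to+\infty$, a contradiction.
\end{proof}

\begin{remark}
A reference solution of order greater than $n$ would give $F(0)>\pi$, which is incompatible with the existence of fixed points of $F$. So $n$ is the largest possible order in the $n$-th gap. The alphabets of three and five symbols in the first two gaps have the sizes found in \cite{AA}.
\end{remark}

\begin{lemma}\label{arcs}
There is a least $c_0>0$ such that $u_{c_0}$ has a contact at $z_n$. There is a least $d_0>0$ such that $v_{d_0}$ has a contact at $z_0$. Moreover,
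\[
\Theta_j(u_c)=0\quad(j\le0,\ |c|<c_0),\qquad
\Theta_j(v_d)=0\quad(j\ge0,\ |d|<d_0).
\]
\end{lemma}

\begin{proof}
By \cite{P} and Lemma~\ref{nonzero}, some gap soliton has $\Theta\ne0$ after a translation. It lies on both curves.

No $u_c$ has a contact at $z_0$, since it does not escape to the left. If none had a contact at $z_n$, then $\Theta(u_c)$ would be constant by Lemma~\ref{symbol}(a). It would then equal $\Theta(0)=0$, which is false. The set of $c$ with a contact at $z_n$ is closed, symmetric and omits $0$, so $c_0$ exists. The same argument gives $\Theta(u_c)=0$ for $|c|<c_0$. The claim for $j<0$ follows from (\ref{scal}).

No $v_d$ has a contact at $z_n$, and the rest follows with the roles of $z_0$ and $z_n$ exchanged.
\end{proof}

\section{Algorithm for constructing a gap soliton with a given code}\label{Alg}

\subsection{General remarks}

Consider the code $\{\dots,0,i_1,\dots,i_m,0,\dots\}$, with $i_j$ in position $j$. We look for the soliton among the solutions $u_c$, $|c|\le c_0$, which already have the correct left tail. The correct right tail will be imposed by the choice of $\chi_{m+1}$.

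In the plane of Cauchy data at $z_0$, consider the simple arc
\[
\Gamma=\{(v_d(z_0),v_d'(z_0)):\ |d|\le d_0\}.
\]
The complement of $\mathcal A$ consists of the two rays $\psi=0$, $|\psi'|\ge\Psi'(z_0)$. By Lemma~\ref{arcs}, $\Gamma$ meets them only at its endpoints $(0,\pm p_0)$. Therefore
\[
\mathcal J=\Gamma\cup\{\psi=0,\ |\psi'|\ge p_0\}
\]
is a Jordan curve through infinity. Outside a large disc it coincides with the axis $\psi=0$. Let $\mathcal J^\pm$ be the component of its complement which contains the distant points with $\pm\psi>0$. Define
\begin{equation}\label{term}
\chi_{m+1}(\psi)=\begin{cases}
\pm1,&(\psi,\psi')(z_0+(m+1)\pi)\in\mathcal J^\pm,\\
0,&(\psi,\psi')(z_0+(m+1)\pi)\in\mathcal J .
\end{cases}
\end{equation}

\begin{lemma}\label{terminal}
Formula (\ref{term}) defines a test of level $m+1$. If $\psi\in\mathcal B$ and $\chi_{m+1}(\psi)=0$, then $T^{m+1}\psi=v_d$ for some $|d|<d_0$.
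\end{lemma}

\begin{proof}
The sets $\mathcal J^\pm$ are open. Let $\psi\in\mathcal E_0^+$, and multiply its Cauchy data at $z_0$ by $r\ge1$. By Lemma~\ref{ratio}, the resulting solution is at least $\psi$ on $[z_0,\infty)$. It escapes to the right, so its data are not on $\Gamma$. They are not on the axis $\psi=0$ either. This ray of data thus avoids $\mathcal J$ and goes to infinity in the half-plane $\psi>0$. Hence it lies in $\mathcal J^+$. The case of $\mathcal E_0^-$ is the same.

The last claim holds because $\mathcal J\cap\mathcal A$ is $\Gamma$ without its endpoints.
\end{proof}

\subsection{Description of the algorithm}

Define $\chi_1$ by (\ref{chi}) and (\ref{term}), and bisect the interval $[-c_0,c_0]$ according to the sign of $\chi_1(u_c)$. The listing is in Appendix~\ref{List}.

\begin{proof}[Proof of Theorem~\ref{thm}(b,c)]
The first claim of (b) is Lemma~\ref{nonzero}.

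All the $u_c$ lie in $\mathcal B$. By Lemma~\ref{contacts}(b), the ends $u_{\pm c_0}$ lie in $\mathcal E_1^+$ and $\mathcal E_1^-$ in some order. By Corollary~\ref{bisect}, the bisection converges to some $c_*\in(-c_0,c_0)$ with $\chi_1(u_{c_*})=0$. Hence $\Theta_j(u_{c_*})=i_j$ for $1\le j\le m$.

By Lemma~\ref{terminal}, $u_{c_*}$ also decays at $+\infty$. By Lemma~\ref{arcs}, all its other symbols vanish. It is bounded, so it solves (\ref{main}). It is nonzero because its code is nonzero. This proves (b).

After $k$ steps the midpoint $c$ satisfies $|c-c_*|\le2^{-k}c_0$. On $(-\infty,z_0]$ the difference $u_c-u_{c_*}$ is $O(|c-c_*|)$ in $C^1$. The right-hand side of (\ref{trunc}) is globally Lipschitz, so by Gronwall's inequality this difference grows by at most a fixed factor $e^\gamma$ per period. This proves (c).
\end{proof}

\subsection{Some details}

1. The numbers $c_0$, $d_0$ and the arc $\Gamma$ do not depend on the code, so they are found once. Each step then needs one Cauchy problem, over $m+1$ periods, without singularities. Accuracy $\varepsilon$ is reached in $O(m+\log(1/\varepsilon))$ steps.

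2. The algorithm of \cite{AKZ} scans the current interval with a small step in order to locate all the strip boundaries at each level. No such scanning is needed here.

3. Theorem~\ref{thm}(c) treats the preliminary data and the Cauchy problems as exactly solved. As in \cite{AKZ}, an implementation needs a working precision which grows with $m$.

4. Suppose that $\Psi$ collapses within $(-\pi,\pi)$ on both sides. Lemmas~\ref{ratio}--\ref{symbol}(a) apply equally to (\ref{main}), on the intervals where the solutions exist. A solution with data in $\Delta_0$ then has no contact at $z_0$ or $z_n$, so $\Theta$ is constant on each component of $\Delta_0$. If there are exactly $2n+1$ components, our codes are those of \cite{AA,AKZ} up to a renaming of the symbols.

\section{Results for the cosine potential}\label{Results}

We first give a criterion which involves only the linear problem. Let $\lambda_n(b)$ be the $n$-th Dirichlet eigenvalue of $-d^2/dx^2+U$ on $(-b,b)$, $n=1,2,\dots$

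\begin{theorem}\label{crit}
Let $U\in C^1$ be even, and nondecreasing on $[0,\pi/2]$. Suppose that for some $b\in(0,\pi/2)$ we have $\lambda_n(b)<\omega\le U(b)$ and
\begin{equation}\label{ineq}
\bigl(\omega-\lambda_n(b)\bigr)\cosh^2\Bigl((\pi-2b)\sqrt{U(b)-\omega}\Bigr)\ge\omega-U(0).
\end{equation}
Then a reference solution of order $n$ exists.
\end{theorem}

The proof is in Appendix~\ref{AppA}.

For (\ref{cos}), the $n$-th gap is $(\omega_n^-,\omega_n^+)$. Its edges are the Mathieu characteristic values $\omega_n^-=b_n(|A|/2)$ and $\omega_n^+=a_n(|A|/2)$. If $A<0$, then $\omega_n^-=\lambda_n(\pi/2)$; see \cite[Chapter 20]{AS}.

\begin{corollary}\label{region}
Let $U$ be given by (\ref{cos}) with $A\ne0$, and let $n\ge1$. Suppose that
\begin{equation}\label{reg}
\omega\le|A|-7\sqrt{|A|},\qquad
\omega-\omega_n^-\ge8|A|\exp\Bigl(-\frac{\sqrt2\,(|A|-\omega)}{3\sqrt{|A|}}\Bigr).
\end{equation}
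Then a reference solution of order $n$ exists. Thus Theorem~\ref{thm}(a) holds, and parts (b) and (c) hold if also $\omega<\omega_n^+$.
\end{corollary}

\begin{proof}
After a shift of $x$ we may assume $A=-a<0$. Put
\[
h=a-\omega,\qquad \ell=\sqrt{h/a},\qquad \kappa^2=h/2,\qquad S=\kappa\ell=h/\sqrt{2a}.
\]
Then $S>9/2$. Also $h<2a$, because $\omega>\omega_n^->-a$. The second inequality in (\ref{reg}) reads $\omega-\omega_n^-\ge8ae^{-2S/3}$.

Since $\cos2t\ge1-2t^2$, we have $U-\omega\ge\kappa^2$ on $[b',\pi/2]$, where $b'=\pi/2-\ell/2$. Take $b=b'+\ell/3$, so that $\pi-2b=\ell/3$.

Let $\beta\in[b,\pi/2]$ be such that $\lambda_n(\beta)\le\omega$, and let $y$ be the corresponding eigenfunction. Put $\tau=\beta-b'\ge\ell/3$. For $0\le t\le\tau$ we have $|y(\beta-t)|\ge|y'(\beta)|\sinh(\kappa t)/\kappa$. The formula for the derivative of an eigenvalue gives
\[
-\lambda_n'(\beta)=\frac{y'(\beta)^2}{\int_0^\beta y^2\,dx}
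\le\frac{4\kappa^3}{\sinh2\kappa\tau-2\kappa\tau}\le12\kappa^3e^{-2\kappa\tau}.
\]
Here we used $2\kappa\tau\ge3$, and $\sinh s-s\ge e^s/3$ for $s\ge3$.

The integral of the last bound over $\tau\ge\ell/3$ is $3he^{-2S/3}$, which is less than $\omega-\omega_n^-$. So $\lambda_n(\beta)$ stays below $\omega$ as $\beta$ decreases from $\pi/2$ to $b$, and
\[
\omega-\lambda_n(b)\ge(8a-3h)e^{-2S/3}\ge4\bigl(\omega-U(0)\bigr)e^{-2S/3}.
\]
The squared hyperbolic cosine in (\ref{ineq}) is at least $\cosh^2(S/3)\ge e^{2S/3}/4$. Hence (\ref{ineq}) holds.
\end{proof}

The constants in (\ref{reg}) do not depend on $n$. For example, let $|A|\ge11$ and $\omega\le|A|-3\sqrt{|A|}\log|A|$. In this range Theorem~\ref{thm} applies in every finite gap, up to its upper edge. The only exception is a strip of width at most $8|A|^{1-\sqrt2}$ at the lower edge.

The condition can also be verified directly in lattices too shallow for (\ref{reg}).

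\begin{theorem}\label{points}
For the potential (\ref{cos}) there is a reference solution of order $1$ at $(\omega,A)=(1,-3)$, and one of order $2$ at $(\omega,A)=(4,-10)$.
\end{theorem}

The proof, in Appendix~\ref{AppB}, uses explicit subsolutions and no computer. These points lie in the first and the second gap respectively \cite{AS,AKZ}. So at these points gap solitons exist for all finite nonzero codes in the alphabets $\{-1,0,1\}$ and $\{-2,\dots,2\}$, with no unverified hypothesis.

\section{Summary and discussion}\label{Disc}

One collapsing solution, with $n+1$ zeros spanning less than a period, forces the full shift on $2n+1$ symbols as a factor of the bounded solutions. In the $n$-th gap it also forces gap solitons with all finite nonzero codes, and it provides a convergent bisection for computing them. Thus the existence and the computation of solitons with prescribed codes do not depend on the hypotheses of \cite{AA,AKZ}. For the cosine lattice they are unconditional in the region (\ref{reg}) and at the points of Theorem~\ref{points}.

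We have not proved that the coding is injective, and hence we have not proved the conjecture of \cite{AA}. Nor do we claim that the hypotheses of \cite{AKZ} always imply the existence of a reference solution. It would be useful to have a condition of the same finite kind which ensures uniqueness. The relation between the code and the stability of a soliton, raised in \cite{AKZ}, is not addressed here.

\appendix

\section{Proof of Theorem~\ref{crit}}\label{AppA}

Here $M^2=\omega-U(0)$.

\emph{Step 1: a solution with $n+1$ zeros.}
Consider (\ref{trunc}) with Cauchy data at $x=0$ equal to $(t,0)$ for odd $n$ and to $(0,t)$ for even $n$, where $t>0$. For small $t$ the Pr\"ufer angle gains more than $n\pi/2$ on $[0,b]$, because $\omega>\lambda_n(b)$. For large $t$ there is no zero in $(0,b]$, and the gain is less than $n\pi/2$. For some $t$ it equals $n\pi/2$.

This gives an even or odd solution $\Psi$ with exactly $n+1$ zeros in $[-b,b]$, including $\pm b$. We continue it as a solution of (\ref{main}). The number $\omega$ is the $n$-th Dirichlet eigenvalue for the potential $U+\Psi^2$ on $(-b,b)$. Therefore
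\begin{equation}\label{amp}
\mu^2:=\max_{[-b,b]}\Psi^2\ge\omega-\lambda_n(b).
\end{equation}

\emph{Step 2: the maximum is attained on the last nodal interval.}
Every critical point $x_1\in[0,b)$ of $\Psi$ is a strict local maximum of $|\Psi|$. Otherwise $q(x_1)+\Psi(x_1)^2\ge0$. Taking $\Psi(x_1)>0$ and using the monotonicity of $q$, we find that $f=\Psi-\Psi(x_1)$ satisfies
\[
f''\ge\Psi\,(\Psi+\Psi(x_1))f,\qquad f(x_1)=f'(x_1)=0,
\]
as long as $\Psi>0$. Hence $f\ge0$ on $[x_1,b]$, contrary to $\Psi(b)=0$.

Let $z\in(0,b)$ be a zero. On the monotone pieces to the right and to the left of $z$, write $\Psi'^2=P_\pm(s)$ with $s=|\Psi|$. Then $P_+(0)=P_-(0)$ and $P_\pm'(s)=2s(q+s^2)$, where $q$ is evaluated on the respective piece. Both pieces lie in $[0,b]$, so $P_+\ge P_-$. Thus the successive maxima of $|\Psi|$ on $[0,b]$ do not decrease.

\emph{Step 3: collapse.}
Choose the sign of $\Psi$ so that $p=\Psi'(b)>0$. Denote the hyperbolic cosine in (\ref{ineq}) by $C\ge1$. On $[b,\pi-b]$ we have $q\ge q(b)\ge0$. So $\Psi$ is positive and increasing there. Unless it has already collapsed, it satisfies $\Psi'(\pi-b)>Cp$.

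The function $u(x)=-\Psi(\pi-x)$ also solves (\ref{main}). By Step 2, it increases from $0$ to $\mu$ on an interval $[\pi-b,x_1]$ with $x_1\le\pi$. Moreover, $u'(\pi-b)=p$, and $u'>0$ before $x_1$.

Put $v=\Psi-Cu$. Then $v>0$ and $v'>0$ at $\pi-b$. On $[\pi-b,x_1]$, as long as $v>0$,
\[
v''\ge qv+\Psi^3-(Cu)^3\ge(q+3u^2)v .
\]
Since $U'\le0$ on this interval,
\[
u'''=(q+3u^2)u'+U'u\le(q+3u^2)u' .
\]
So $v'u'-vu''$ is nondecreasing. It is positive at $\pi-b$, where $u''=0$. Hence $v/u'$ increases, and $v$ stays positive before $x_1$.

If $\Psi$ exists up to $x_1$, then $-vu''>0$ there, so $v(x_1)>0$. By (\ref{amp}) and (\ref{ineq}), this gives $\Psi(x_1)>C\mu\ge M$. In every case $\Psi$ collapses to the right with no zero beyond $b$. By parity the same holds on the left. As $2b<\pi$, $\Psi$ is a reference solution up to sign. \qed

\section{Proof of Theorem~\ref{points}}\label{AppB}

We use the method of sub- and supersolutions. Let $0\le\phi\le M$ vanish at the ends of an interval, be positive inside it, and satisfy $-\phi''+q\phi+\phi^3\le0$. The constant $M$ is a supersolution. So the Dirichlet problem for (\ref{main}) has a solution $\Psi\ge\phi$, and $|\Psi'|\ge|\phi'|$ at the ends.

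We also use a test for collapse. Let $\Psi(b)=0$, $|\Psi'(b)|\ge p$, and $q\ge\kappa^2>0$ on $[b,\pi-b]$. Put $\ell=\pi-2b$. Unless $\Psi$ has already collapsed, at $x=\pi-b$ we have $|\Psi|\ge\alpha$ and $|\Psi|'\ge\beta$ for any positive numbers
\[
\alpha\le p\sinh(\kappa\ell)/\kappa,\qquad\beta\le p\cosh\kappa\ell .
\]
Since $|q'|\le2|A|$, the function $|\Psi|$ remains convex beyond $\pi-b$ provided that
\begin{equation}\label{esc}
(\alpha+\beta\tau)^2+\kappa^2-2|A|\tau>0\qquad\text{for all }\tau\ge0 .
\end{equation}
In that case $\Psi$ collapses with no further zeros. As $U$ is even, the same test applies at $-b$.

\subsection*{The point $(1,-3)$}

Take $b=\pi/3$, $t=\cos2x+\frac12$ and $\phi=t/\sqrt2$ on $[-b,b]$. Then $0\le t\le\frac32$ and
\[
-\phi''+q\phi+\phi^3=\frac{(t-1)^2(t-4)}{2\sqrt2}\le0 .
\]
We obtain a solution which is positive on $(-b,b)$, with $|\Psi'(\pm b)|\ge\sqrt{3/2}>1.2$.

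Here $\kappa^2=\frac12$ and $\ell>1$, so we may take $\alpha=\beta=1.2$. The left side of (\ref{esc}) is $1.44\tau^2-3.12\tau+1.94$, and its discriminant is negative. Thus $\Psi$ is a reference solution of order $1$.

\subsection*{The point $(4,-10)$}

Put $u=\cos x$, so that $q=6-20u^2$. Take $b=\arccos\frac13$, $t=u-\frac13$, and
\[
\phi=\tfrac75\,t\,e^{5u^2/4}\sin x\qquad\text{on }[0,b].
\]

By convexity, $t\le\frac23u^{3/2}$. With $v=u^2$ this gives
\[
\phi^2\le\tfrac{49}{25}\cdot\tfrac49\,(1-v)\,v^{3/2}e^{5v/2}<0.95 .
\]
Indeed, $(1-v)v^{3/2}e^{5v/2}$ is largest at $v=\sqrt{3/5}$, where it is less than $1.07$.

For any function $Q$,
\[
\bigl(Q(u)\sin x\bigr)''=-\bigl[Q+3uQ'-(1-u^2)Q''\bigr]\sin x .
\]
Hence $-\phi''+q\phi+0.95\phi=\frac75e^{5u^2/4}G(u)\sin x$, where
\[
G=t\,(5.45-16.25u^2+6.25u^4)-2u+5u^3 .
\]
Expanding, we get
\begin{align*}
60G&=375u^5-125u^4-675u^3+325u^2+207u-109\\
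&=(5u-3)^2(15u^3+13u^2-16.8u-11.84)+3u-2.44 .
\end{align*}
The cubic factor is convex on $[0,1]$, with end values $-11.84$ and $-0.64$. So it is at most $-0.64$ there, and
\[
60G\le-16u^2+22.2u-8.2<0 .
\]
Thus $\phi$ is a subsolution. The odd extension of the resulting solution has exactly the zeros $-b$, $0$, $b$ in $[-b,b]$, and
\[
|\Psi'(\pm b)|\ge\tfrac75\cdot\tfrac89\,e^{5/36}>1.42 .
\]

Here $\kappa^2=34/9>3.77$, $1.943<\kappa<1.944$, and $\ell=2\arcsin\frac13>0.679$. Hence $\kappa\ell>1.31$, which gives $\sinh\kappa\ell>1.718$ and $\cosh\kappa\ell>1.987$. We may take $\alpha=1.25$ and $\beta=2.82$. The left side of (\ref{esc}) then exceeds
\[
7.9524\tau^2-12.95\tau+5.3325 .
\]
The discriminant of this polynomial is less than $167.8-169.6<0$. Thus $\Psi$ is, up to sign, a reference solution of order $2$. \qed

\section{The algorithm for computation of gap solitons}\label{List}

\noindent\textbf{Phase 1: preparation (independent of the code).}
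\begin{enumerate}
\item Fix a reference solution $\Psi$.
\item Follow the curves $u_c$ and $v_d$ from zero up to the values $c_0$ and $d_0$ of Lemma~\ref{arcs}. Store the arc $\Gamma$.
\end{enumerate}

\noindent\textbf{Phase 2: evaluation of $\chi_1(u_c)$.}
\begin{enumerate}\setcounter{enumi}{2}
\item Set $e:=1$ and integrate (\ref{trunc}) from the data of $u_c$ at $z_0$.
\item For $j=1,\dots,m$, find the contacts of $T^ju_c$ in $[z_0,z_n]$ and compute $\Theta_j$. If $\Theta_j\ne i_j$, return $e\sgn(\Theta_j-i_j)$. Otherwise set $e:=(-1)^{n+i_j}e$.
\item Return $e\,\chi_{m+1}(u_c)$, with $\chi_{m+1}$ given by (\ref{term}).
\end{enumerate}

\noindent\textbf{Phase 3: bisection.}
\begin{enumerate}\setcounter{enumi}{5}
\item Set $l:=-c_0$ and $r:=c_0$.
\item Set $c:=(l+r)/2$ and evaluate $\chi_1(u_c)$. If it is zero, stop. Otherwise replace by $c$ the endpoint at which $\chi_1$ has the same value.
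\item Repeat step 7 until $r-l$ is small enough. Output $u_c$ on $(-\infty,z_0+(m+1)\pi]$. Continue it to the right by the translate of the solution $v_d$ given by the nearest point of $\Gamma$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz and I. A. Stegun (eds.), \emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem{AH} S. Ai and S. P. Hastings, A shooting approach to layers and chaos in a forced Duffing equation, \emph{J. Differential Equations} \textbf{185} (2002), 389--436; arXiv:math/0105043.

\bibitem{AA} G. L. Alfimov and A. I. Avramenko, Coding of nonlinear states for the Gross--Pitaevskii equation with periodic potential, \emph{Physica D} \textbf{254} (2013), 29--45.

\bibitem{AFMZ} G. L. Alfimov, A. P. Fedotov, Ya. A. Murenkov and D. A. Zezyulin, Towards the complete description of stationary states of a Bose--Einstein condensate in a one-dimensional quasiperiodic lattice: A coding approach, arXiv:2602.17172 (2026).

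\bibitem{AKZ} G. L. Alfimov, P. P. Kizin and D. A. Zezyulin, Gap solitons for the repulsive Gross--Pitaevskii equation with periodic potential: coding and method for computation, arXiv:1609.00657 (2016).

\bibitem{AL} G. L. Alfimov and M. E. Lebedev, Complete description of bounded solutions for a Duffing-type equation with a periodic piecewise constant coefficient, \emph{Russ. J. Nonlinear Dyn.} \textbf{19} (2023).

\bibitem{BR} L. Bengel and B. de Rijk, Multiple front and pulse solutions in spatially periodic systems, arXiv:2502.02467 (2025).

\bibitem{DP} W. Dambrosio and D. Papini, Multiple homoclinic solutions for a one-dimensional Schr\"odinger equation, \emph{Discrete Contin. Dyn. Syst. Ser. S} \textbf{9} (2016), 1025--1038.

\bibitem{E} M. S. P. Eastham, \emph{The Spectral Theory of Periodic Differential Equations}, Scottish Academic Press, 1973.

\bibitem{FS} R. Fukuizumi and A. Sacchetti, Stationary states for nonlinear Schr\"odinger equations with periodic potentials, \emph{J. Stat. Phys.} \textbf{156} (2014), 707--738.

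\bibitem{GVV} R. W. Ghrist, J. B. van den Berg and R. C. Vandervorst, Morse theory on spaces of braids and Lagrangian dynamics, \emph{Invent. Math.} \textbf{152} (2003), 369--432.

\bibitem{HM} S. P. Hastings and J. B. McLeod, Chaotic motion of a pendulum with oscillatory forcing, \emph{Amer. Math. Monthly} \textbf{100} (1993), 563--572.

\bibitem{LA} M. E. Lebedev and G. L. Alfimov, Numerical evidence of hyperbolic dynamics and coding of solutions for Duffing-type equations with periodic coefficients, \emph{Regul. Chaotic Dyn.} \textbf{29} (2024).

\bibitem{P} A. Pankov, Periodic nonlinear Schr\"odinger equation with application to photonic crystals, \emph{Milan J. Math.} \textbf{73} (2005), 259--287; theorem numbering as in arXiv:math/0404450.

\bibitem{ZZ} C. Zanini and F. Zanolin, Complex dynamics in one-dimensional nonlinear Schr\"odinger equations with stepwise potential, \emph{Complexity} (2018), Article 2101482.

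\end{thebibliography}

\end{document}
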